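\documentclass[letterpaper,11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\fnorm}[1]{\lVert #1\rVert_{\mathrm F}}
\newcommand{\lin}[1]{\mathbf L(#1)}
\newcommand{\her}[1]{\mathbf H(#1)}
\newcommand{\rR}{r_{\mathrm R}}
\newcommand{\rE}{r_{\mathrm E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ex}{E}
\def\ot{\otimes}
\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cX{\mathcal X}\def\cZ{\mathcal Z}
\def\bQ{\mathbf Q}\def\bT{\mathbf T}\def\bU{\mathbf U}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[theorem]

\begin{document}

\title{Optimal Balls of Local Quantum Operations\\ Around the Completely Noisy Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
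\maketitle

\begin{abstract}
Within the space spanned by the $m$-party no-signaling operations, the completely noisy channel is surrounded by a ball of local operations with shared randomness. The best radius previously known is $\Omega(2^{-m}n^{-3/2})$, where $n$ is the dimension of that space. This paper proves the following.
\begin{itemize}
\item The radius is at least $n^{-(m-1)/4m}$. For every $m$ this exponent is optimal, even with shared entanglement.
\item For all input and output dimensions, an explicit formula gives the largest radius up to a factor depending only on $m$. The same formula holds for shared randomness and for shared entanglement.
\item When every input and output is a qubit, the largest radius for shared randomness is $\Theta((2/3)^{m/2})$. The radius for shared entanglement exceeds it by a factor exponential in $m$.
\end{itemize}
\end{abstract}

\section{Introduction}

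Suppose that each of $m$ parties receives a quantum system $\cX_i$ and must return a system $\cA_i$ without communicating. The parties may prepare a state $\sigma$ of auxiliary systems $\cE_1,\dots,\cE_m$ in advance and then apply quantum operations $\Psi_i:\lin{\cX_i\ot\cE_i}\to\lin{\cA_i}$. Together they implement
\[ \Lambda:\rho\mapsto(\Psi_1\ot\cdots\ot\Psi_m)(\rho\ot\sigma). \]
Such operations and their limits are the \emph{local operations with shared entanglement (LOSE)}. Those with separable $\sigma$ are the \emph{local operations with shared randomness (LOSR)}.

The simplest example is the completely noisy channel, whose Choi-Jamio\l kowski representation is proportional to the identity $I$. The question studied here is how far one can move from this channel before locality is lost.

Write $x_i=\dim\cX_i$ and $a_i=\dim\cA_i$, and assume throughout that $a_i\ge2$. The representations of the no-signaling operations span a space $\bQ_{1\dots m}$ of dimension
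\[ n=\prod_{i=1}^m n_i,\qquad n_i=1+(a_i^2-1)x_i^2 . \]
Let $\rR$ be the largest $r$ such that $I-A$ represents an unnormalized LOSR operation for every $A\in\bQ_{1\dots m}$ of Frobenius norm at most $r$. Define $\rE$ in the same way for LOSE operations. Then $\rR\le\rE$.

\subsubsection*{Size of the ball}

\begin{description}
\item \emph{Prior work.}
Gutoski \cite{Gut09,Gut10} proved that $\rR\ge 1/(2^{m-1}\sqrt n\,(n+1))$. He asked whether the factor $2^{-m}$ could be replaced by $2^{-m/2}$, and whether the exponent of $n$ could be improved. Later work studies no-signaling operations as affine combinations of product operations \cite{DW16,CSSS22}, but no better radius appears to have been published.

When all $x_i=1$, LOSR operations are separable states, and much more is known. The radius is $1$ for two parties \cite{GB02} and at least $2^{1-m/2}$ in general \cite{GB03}. For qubits it is $\Theta((2/3)^{m/2})$ \cite{GB05,AS06,Hil07}. These results do not transfer to nontrivial inputs, because a separable no-signaling operation need not be local \cite{Gut09}.

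\item \emph{Present work.}
Theorem \ref{thm:explicit} shows that $\rR\ge n^{-(m-1)/4m}$, with no separate factor in $m$. This answers both questions, and the exponent is optimal. For two parties it replaces $n^{-3/2}$ by $n^{-1/8}$.

The main result is finer. Number the parties so that $x_1\le\dots\le x_m$, and put
\begin{equation}\label{eq:tau}
\lambda_i=\max\Big\{1,\frac{x_i}{a_i}\Big\},\qquad
L_j=\lambda_1\cdots\lambda_j,\qquad
\tau=\max\Big\{1,\ \frac{L_0}{a_1},\ \frac{L_1}{a_2},\dots,\frac{L_{m-1}}{a_m}\Big\},
\end{equation}
where $L_0=1$. Theorems \ref{thm:lower} and \ref{thm:upper} state that
\begin{equation}\label{eq:main}
\frac{1}{9\sqrt m\;204^m}\cdot\frac1{\sqrt\tau}\;\le\;\rR\;\le\;\rE\;\le\;\frac{2}{\sqrt\tau}.
\end{equation}
For two parties, both radii therefore have order $\min\{1,\sqrt{a_1a_2/x_1}\}$. For a fixed number $m$ of identical parties, they have order $\min\{1,\sqrt{a^m/x^{m-1}}\}$. The constant $204$ has not been optimized, but some exponential loss in the bound on $\rR$ is unavoidable (Proposition \ref{prop:quat}).

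\item \emph{Comparison of proof techniques.}
Gutoski decomposes $I-A$ directly. The proofs below work with separating hyperplanes instead. Theorem \ref{thm:explicit} follows the party-by-party induction of Gurvits and Barnum \cite{GB03,GB05}, with a one-party inequality for quantum operations in place of theirs for states.

That induction alone does not reach (\ref{eq:main}). The further idea is to test a hyperplane against Gaussian vectors, which typically violate the trace-preserving constraint, and then to repair the constraint by averaging many successful tests. The tests succeed by a moment argument of the kind used in Refs.~\cite{LW13,Mon12}. They are made to succeed simultaneously by the counting argument of K\H ov\'ari, S\'os, Tur\'an and Erd\H os \cite{KST54,Erd64}.
\end{description}

\subsubsection*{Entanglement versus randomness}

\begin{description}
\item \emph{Prior work.}
Gutoski also asked whether LOSE operations contain a bigger ball than LOSR operations do. With trivial inputs this only compares all states with separable states, and Refs.~\cite{AS06,Hil07} settle it. Nothing appears to have been known for nontrivial inputs.

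\item \emph{Present work.}
By (\ref{eq:main}), the ratio $\rE/\rR$ is at most $2^{O(m)}$, whatever the dimensions. Section \ref{sec:gap} shows that it is $2^{\Omega(m)}$ when all inputs and outputs are qubits, and also for identical parties with $a/x$ an integer at least $4$. For qubits, $\rR$ is determined to within a factor less than $2$.
\end{description}

\subsubsection*{Open problems}

The gaps that remain are listed in Section \ref{sec:open}.

\section{General Results on Witnesses}

\subsection{Linear Algebra: Review and Notation}

Notation follows Ref.~\cite{Gut09}. The spaces of linear and Hermitian operators on $\cX$ are $\lin\cX$ and $\her\cX$. The inner product is $\inner XY=\Tr(X^*Y)$ and its norm is $\fnorm X$. The operator norm, and the Euclidean norm of a vector, are written $\norm\cdot$. A super-operator $\Phi$ is represented by $J(\Phi)=\sum_{u,v}\Phi(e_ue_v^*)\ot e_ue_v^*$. The index $i$ is dropped when only one party is under discussion.

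For a single party let
\[ \bT=\{Y\in\her{\cA\ot\cX}:\Tr_\cA Y=0\},\qquad \bQ=\mathbb RI\oplus\bT. \]
The orthogonal projection onto $\bT$ is $\pi(P)=P-I_\cA\ot\Tr_\cA(P)/a$. For $F\in\bQ$,
\[ \fnorm F^2=(\Tr F)^2/(ax)+\fnorm{\pi(F)}^2. \]
The cone $\bQ^+$ of positive semidefinite elements of $\bQ$ consists of the nonnegative multiples of representations of quantum operations.

The unnormalized LOSR operations form the convex cone generated by the products $J_1\ot\cdots\ot J_m$ with $J_i\in\bQ_i^+$. This cone and the cone of unnormalized LOSE operations are closed and convex, and both lie in $\bQ_{1\dots m}=\bQ_1\ot\cdots\ot\bQ_m$ \cite{Gut09}.

Let $\mathbf H_0$ denote traceless Hermitian operators. Under conjugation by the product unitaries $U_\cA\ot U_\cX$, the space $\bQ$ splits as
\begin{equation}\label{eq:irreps}
\bQ=\mathbb RI\oplus\bT'\oplus\bT'',\qquad
\bT'=\mathbf H_0(\cA)\ot I,\qquad \bT''=\mathbf H_0(\cA)\ot\mathbf H_0(\cX).
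\end{equation}
The summands are irreducible and inequivalent, except that $\bT''=0$ when $x=1$. By Schur's Lemma, an invariant quadratic form on $\bQ$ has no cross terms between them and is a multiple of $\fnorm\cdot^2$ on each.

\subsection{Balls and Witnesses}

An operator $W\in\bQ_{1\dots m}$ is a \emph{LOSR witness} if $\inner W{J(\Lambda)}\ge0$ for every LOSR operation $\Lambda$. A \emph{LOSE witness} is defined in the same way.

\begin{prop}\label{prop:dual}
The radius $\rR$ is the largest $r$ such that $r\fnorm W\le\Tr W$ for all LOSR witnesses $W$. The same holds for $\rE$ and LOSE witnesses. For one party, $\rR\ge1$.
\end{prop}

\begin{proof}
By the separation theorem, $I-A$ lies in the cone if and only if $\inner WA\le\Tr W$ for every witness $W$. The maximum of $\inner WA$ over $\fnorm A\le r$ is $r\fnorm W$. For one party, $\fnorm A\le1$ implies $I-A\in\bQ^+$.
\end{proof}

\begin{remark}
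Let $d=\prod a_i$ and $D=\prod a_ix_i$. Applying the same argument to traceless $A$ shows that the largest ball of \emph{normalized} operations around $I/d$ has radius $d^{-1}(r^{-2}-D^{-1})^{-1/2}$, where $r$ is $\rR$ or $\rE$.
\end{remark}

Each quantum operation $\Psi:\lin{\cX\ot\cE}\to\lin\cA$ defines a linear \emph{hat map} $F\mapsto\widehat F$ from $\lin{\cA\ot\cX}$ to $\lin\cE$ by
\[ \widehat{B\ot e_ue_v^*}=(e_u^*\ot I_\cE)\,\Psi^*(B)\,(e_v\ot I_\cE). \]
Direct calculation gives $\Tr(\widehat F\sigma)=\Tr\big(F\,J(\Psi(\cdot\ot\sigma))\big)$. Hence the hat map is positive, and it sends $I_\cA\ot C$ to $\Tr(C)I_\cE$.

For several parties, $\widehat W$ denotes the image of $W$ under the tensor product of their hat maps. Then $\inner W{J(\Lambda)}=\Tr(\widehat W\sigma)$ for the operation $\Lambda$ of the introduction. It follows that \emph{$W$ is a LOSE witness if and only if $\widehat W$ is positive semidefinite for all $\Psi_1,\dots,\Psi_m$.} This restates the characterization in Ref.~\cite{Gut09}.

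\subsection{Removing One Party at a Time}

Fix one party, and consider two conditions on a finite family $F_0,F_1,\dots,F_N\in\bQ$:
\begin{align}
\Big(\sum_{k\ge1}\inner{F_k}J^2\Big)^{1/2}&\le\inner{F_0}J&&\text{for all }J\in\bQ^+,\tag{R}\\
\Big(\sum_{k\ge1}\fnorm{\widehat F_k}^2\Big)^{1/2}&\le\Tr\widehat F_0&&\text{for all $\cE$ and $\Psi$.}\tag{E}
\end{align}
Taking $\cE=\mathbb C$ shows that (E) implies (R). Call $\kappa>0$ \emph{R-admissible} for this party if (R) implies $\sum_{k\ge1}\fnorm{F_k}^2\le\kappa^2(\Tr F_0)^2$. Define \emph{E-admissible} likewise.

Under either condition $F_0$ is a one-party witness, so $\fnorm{F_0}\le\Tr F_0$. If $\Tr F_0=0$ then the whole family vanishes. When checking admissibility we may therefore assume that $\Tr F_0=1$ and $\fnorm{F_0}\le1$.

\begin{lemma}\label{lem:remove}
\begin{enumerate}
\item Let $m\ge2$, let $\kappa$ be R-admissible for party $i$, and let $r'$ be the LOSR radius of the other parties. Then $\rR\ge r'/\kappa$.
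\item If $\kappa_i$ is E-admissible for party $i$ for every $i$, then $\rE\ge1/(\kappa_1\cdots\kappa_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1, write a LOSR witness as $W=\sum_{k\ge1}E_k\ot F_k$, where $F_k\in\bQ_i$ and the $E_k$ form an orthonormal basis for the space of the other parties. Put $F_0=\sum_k\Tr(E_k)F_k$, so that $\Tr F_0=\Tr W$.

For each $J\in\bQ_i^+$, the operator $\sum_k\inner{F_k}JE_k$ is a witness for the other parties, and its trace is $\inner{F_0}J$. By Proposition \ref{prop:dual}, the family $F_0,r'F_1,r'F_2,\dots$ satisfies (R). Thus $r'\fnorm W\le\kappa\Tr W$.

For item 2, let $\cZ$ be any complex Euclidean space. Call $W\in\bQ_{1\dots j}\ot\her\cZ$ a \emph{$j$-witness} if every choice of hat maps on the first $j$ factors makes it positive semidefinite. We show by induction that $\fnorm W\le\kappa_1\cdots\kappa_j\Tr W$. This is clear for $j=0$.

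For $j\ge1$, expand $W=\sum_kE_k\ot F_k$ with $F_k\in\bQ_j$ and define $F_0$ as before. For every $\Psi_j$, the operator $\sum_kE_k\ot\widehat F_k$ is a $(j-1)$-witness with extra space $\cZ\ot\cE_j$ and trace $\Tr\widehat F_0$. By induction, (E) holds once each $F_k$ with $k\ge1$ is divided by $\kappa_1\cdots\kappa_{j-1}$. This proves the claim. Item 2 is the case $j=m$, $\cZ=\mathbb C$.
\end{proof}

\section{Ball Around the Completely Noisy Channel}

\subsection{An Explicit Ball}

An admissible constant can be obtained by averaging (R) over a random quantum operation whose fluctuations are equally large in every direction of $\bT$.

\begin{lemma}\label{lem:kappa}
The number $\kappa$ defined by
\[
\kappa^2=\begin{cases}
2+\dfrac{x-1}{ax}&\text{if }x\le a,\\[2ex]
\dfrac{x^2}{a^2\lfloor x/a\rfloor}+1+\dfrac1x&\text{if }x>a
\end{cases}
\]
is R-admissible. It satisfies $\kappa^2\le4\max\{1,x/a\}$ and $\kappa^4\le\dim\bQ$.
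\end{lemma}

\begin{proof}
We first construct a random $J=I+Y\in\bQ^+$ with $Y\in\bT$, and a number $g\ge1/(ax)$, such that
\begin{equation}\label{eq:iso}
\Ex Y=0,\qquad \Ex\inner FY^2=\fnorm F^2/g\quad\text{for all }F\in\bT.
\end{equation}
Take a fixed element $I+Y'+Y''$ of $\bQ^+$, decomposed as in (\ref{eq:irreps}), and conjugate it by a Haar-random product unitary. The result has mean $I$. Its variances along unit vectors of $\bT'$ and $\bT''$ are
\[ \alpha'=\frac{\fnorm{Y'}^2}{a^2-1},\qquad \alpha''=\frac{\fnorm{Y''}^2}{(a^2-1)(x^2-1)}, \]
where $\alpha''$ is ignored if $x=1$. Three starting points are used.
\begin{enumerate}
\item The operator $a\,e_1e_1^*\ot I_\cX$ has $\fnorm{Y'}^2=ax(a-1)$ and $Y''=0$. So $(\alpha',\alpha'')=(\frac{ax}{a+1},0)$.

\item Let $x\le a$ and $u=\sum_{s\le x}e_s\ot e_s$. The operator $a\,uu^*$ has $\fnorm{Y'}^2=a(a-x)$ and $\fnorm{Y''}^2=a^2(x^2-1)$. So $(\alpha',\alpha'')=(\frac{a(a-x)}{a^2-1},\frac{a^2}{a^2-1})$.

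\item Let $x>a$ and $q=\lfloor x/a\rfloor$. Split $\cX$ into $q$ blocks of dimension $a$ and a remainder. Take the direct sum of $a\,uu^*$ on each block, with $u=\sum_{s\le a}e_s\ot e_s$, and the identity on the remainder. Here $Y'=0$ and $\fnorm{Y''}^2=qa^2(a^2-1)$. So $(\alpha',\alpha'')=(0,\frac{qa^2}{x^2-1})$.
\end{enumerate}
If $x\le a$, use the first with probability $1/a$ and the second otherwise. This gives (\ref{eq:iso}) with $g=1+1/a$. If $x>a$, use the first and third with probabilities inversely proportional to their nonzero variances. This gives (\ref{eq:iso}) with $g=\frac{a+1}{ax}+\frac{x^2-1}{qa^2}$.

For $F\in\bQ$ we now have
\[ \Ex\inner FJ^2=(\Tr F)^2+\fnorm{\pi(F)}^2/g\ge\fnorm F^2/g. \]
Squaring (R) and taking expectations yields
\[ \sum_{k\ge1}\fnorm{F_k}^2\le g+\fnorm{\pi(F_0)}^2\le g+1-\frac1{ax}\le\kappa^2. \]

It remains to bound $\kappa$. If $x=1$ then $\kappa^2=2\le a=\sqrt{\dim\bQ}$. If $2\le x\le a$ then $\kappa^2\le5/2$ and $\dim\bQ\ge13$. If $x>a$ then $q\ge x/2a$ and $x\ge3$. In that case $\kappa^2\le2x/a+4/3$, which is at most $4x/a$ and at most $\sqrt3\,x\le\sqrt{\dim\bQ}$.
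\end{proof}

Write $\kappa_i$ for this constant for party $i$. Apply Lemma \ref{lem:remove} until only party $j$ remains, and then apply Proposition \ref{prop:dual}. Choosing $j$ so that $n_j\ge n^{1/m}$ gives the last claim of the following theorem.

\begin{theorem}[Explicit ball]\label{thm:explicit}
For every $j$ it holds that $\rR\ge\prod_{i\ne j}\kappa_i^{-1}\ge(n/n_j)^{-1/4}$. In particular, $\rR\ge n^{-(m-1)/4m}$.
\end{theorem}

\begin{remark}
If no party has a larger input than output, then $\rR\ge(2/5)^{(m-1)/2}$ regardless of the dimensions.
\end{remark}

\subsection{A Ball of Optimal Order}

For identical parties with $x>a$, Theorem \ref{thm:explicit} loses a factor of about $\sqrt{x/a}$ per party. The next lemma shows that there is no such loss while the outputs are large enough to absorb it.

Three standard facts about independent standard real Gaussian variables are needed.
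\begin{enumerate}
\item[(G1)] A polynomial $p$ of degree at most $k$ satisfies $\norm p_4\le3^{k/2}\norm p_2$, where $\norm p_q=(\Ex|p|^q)^{1/q}$ \cite[Theorem 5.10]{Jan97}.
\item[(G2)] An $x\times M$ matrix of such variables has expected operator norm at most $\sqrt x+\sqrt M$ \cite{DS01}.
\item[(G3)] A $c$-Lipschitz function exceeds its mean by more than $t$ with probability at most $e^{-t^2/2c^2}$ \cite{DS01}.
\end{enumerate}

\begin{lemma}\label{lem:box}
Let $\ell,h_1,\dots,h_m$ be positive integers such that
\[
x_1\le a_1\ell h_1,\quad a_1\ell\ge9m,\qquad\text{and}\qquad
x_j\le a_jh_j,\quad a_j\ge9m\,h_1\cdots h_{j-1}\quad\text{for }j\ge2 .
\]
Then $1/\rR\le2\sqrt\ell\cdot144^m$.
\end{lemma}

\begin{proof}
Suppose to the contrary that a LOSR witness satisfies $\fnorm W>2\sqrt\ell\cdot144^m\Tr W$. For positive semidefinite operators $P_i$ on $\cA_i\ot\cX_i$, define
\[ p(P_1,\dots,P_m)=\Big\langle W,\ \bigotimes_{i=1}^m\big(16I+\pi(P_i)\big)\Big\rangle. \]
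This function is affine in each argument. Call $P_i$ \emph{feasible} if $\norm{\Tr_{\cA_i}P_i}\le16a_i$. In that case
\[ 16I+\pi(P_i)=P_i+I_{\cA_i}\ot\big(16I-\Tr_{\cA_i}(P_i)/a_i\big)\in\bQ_i^+. \]
So $p\ge0$ whenever all its arguments are feasible. We shall find feasible arguments with $p<0$.

A \emph{sample of size $N$} for party $i$ is an operator $P_i=\frac1N\sum_{s=1}^Nv_sv_s^*$, where the $v_s$ are independent complex Gaussian vectors in $\cA_i\ot\cX_i$ with $\Ex v_sv_s^*=I$. Samples for different parties are independent. Put $\ell_1=\ell$ and $\ell_i=1$ for $i\ge2$, and put $N_i=\ell_ih_i$.

\emph{Small samples often make $p$ negative.}
Let each $P_i$ have size $\ell_i$. Then $\Ex p=16^m\Tr W$. For Hermitian $H$, the variable $v_s^*Hv_s$ has mean $\Tr H$ and variance $\fnorm H^2$. Hence, for $F\in\bQ_i$,
\[ \Ex\inner F{16I+\pi(P_i)}^2=256(\Tr F)^2+\fnorm{\pi(F)}^2/\ell_i\ge\fnorm F^2/\ell_i. \]
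By independence, the quadratic form $W\mapsto\Ex p^2$ is the tensor product of these forms. Therefore $\norm p_2\ge\fnorm W/\sqrt\ell$.

The polynomial $p$ has degree at most $2m$. Combining (G1) with H\"older's inequality $\norm p_2^3\le\norm p_1\norm p_4^2$ gives $\norm p_1\ge9^{-m}\norm p_2$. The assumption on $W$ now implies $\norm p_1>2\Ex p$, so
\[ \Ex\max\{-p,0\}=\tfrac12(\norm p_1-\Ex p)\ge\tfrac14\,9^{-m}\norm p_2. \]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:start}
\Pr[p<0]\ge\tfrac1{16}\,81^{-m}\ge e^{-8m}.
\end{equation}

\emph{Large samples are rarely infeasible.}
Let $P_i$ have size $N_i$, and put $M=a_iN_i\ge x_i$. Then $\Tr_{\cA_i}P_i=GG^*/N_i$, where $G=(G_1+\mathrm iG_2)/\sqrt2$ and $G_1,G_2$ are independent standard real Gaussian $x_i\times M$ matrices. By (G2), $\Ex\norm G\le2\sqrt{2M}<3\sqrt M$. Also $\norm G$ is $1/\sqrt2$-Lipschitz in $(G_1,G_2)$. By (G3),
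\begin{equation}\label{eq:bad}
\Pr[P_i\text{ is infeasible}]=\Pr\big[\norm G>4\sqrt M\big]\le e^{-a_iN_i}.
\end{equation}

\emph{Enlarging the samples one at a time.}
For $0\le j\le m$, let the first $j$ samples have sizes $N_i$ and let the others have sizes $\ell_i$. Let $q_j$ be the probability that $p<0$ and that $P_1,\dots,P_j$ are feasible. Define $\theta_0=8m$ and $\theta_j=h_j\theta_{j-1}+1$. By induction and the hypotheses,
\[ \theta_j\le(8m+j)\,h_1\cdots h_j\le a_jN_j\qquad(1\le j\le m). \]
We claim that $q_j\ge e^{-\theta_j}$. The case $j=0$ is (\ref{eq:start}).

For $j\ge1$, regard the sample of size $N_j$ as the average of $h_j$ independent samples of size $\ell_j$. Condition on the samples of all the other parties. Let $\xi$ be the conditional probability that one sample of size $\ell_j$ produces the event defining $q_{j-1}$, so that $\Ex\xi=q_{j-1}$. All $h_j$ samples produce this event with probability $\Ex\xi^{h_j}$, which is at least $q_{j-1}^{h_j}$ by Jensen's inequality.

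When they do, their average also makes $p$ negative, because $p$ is affine in $P_j$. Discarding the outcomes in which the average is infeasible and using (\ref{eq:bad}), we obtain
\[ q_j\ge q_{j-1}^{h_j}-e^{-a_jN_j}\ge e^{1-\theta_j}-e^{-\theta_j}\ge e^{-\theta_j}. \]
This proves the claim. In particular $q_m>0$, so feasible arguments with $p<0$ exist. This is the desired contradiction.
\end{proof}

To treat arbitrary dimensions, we remove an initial segment of the parties by Lemma \ref{lem:remove} and apply Lemma \ref{lem:box} to the rest.

\begin{theorem}[Ball of optimal order]\label{thm:lower}
With $\tau$ as in (\ref{eq:tau}), it holds that $\rR\ge\big(9\sqrt m\cdot204^m\sqrt\tau\big)^{-1}$.
\end{theorem}

\begin{proof}
Let $B=9m2^m\tau$. We show that $\rR^{-2}\le8B\cdot144^{2m}$. This suffices, because $72\le9^2$ and $2\cdot144^2\le204^2$.

If $L_m\le B$, then Theorem \ref{thm:explicit} and the bound $\kappa_i^2\le4\lambda_i$ give $\rR^{-2}\le4^mB$. Otherwise, choose $s$ with $L_{s-1}\le B<L_s$ and set
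\[ \ell=\lceil B/L_{s-1}\rceil,\qquad h_s=\lceil L_s/B\rceil,\qquad h_j=\lceil\lambda_j\rceil\quad(j>s). \]
Each number being rounded is at least $1$, so rounding at most doubles it.

We check the hypotheses of Lemma \ref{lem:box} for parties $s,\dots,m$. We have $\ell h_s\ge\lambda_s\ge x_s/a_s$, and $h_j\ge x_j/a_j$ for $j>s$. The definition of $\tau$ gives $L_{j-1}\le\tau a_j$ for all $j$. Hence
\[ a_s\ell\ge B/\tau\ge9m,\qquad h_s\cdots h_{j-1}\le\frac{2^mL_{j-1}}B\le\frac{a_j}{9m}\quad(j>s). \]
The lemma therefore applies. Restoring parties $1,\dots,s-1$ by Lemmas \ref{lem:remove} and \ref{lem:kappa} yields
\[ \rR^{-2}\le4^{s-1}L_{s-1}\cdot4\ell\cdot144^{2(m-s+1)}\le8B\cdot144^{2m}.\qedhere \]
\end{proof}

\section{The Ball is Optimal Even with Shared Entanglement}

The matching upper bound comes from a witness that multiplies together one matrix from each party. For two parties it is essentially the game $C_n$ of Cooney \emph{et al.}~\cite{CJPP15}, in the form given by Regev and Vidick \cite{RV15}.

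\begin{theorem}[Upper bound]\label{thm:upper}
If $x_1\le\dots\le x_m$ then $\rE\le2/\sqrt\tau$.
\end{theorem}

\begin{proof}
Suppose first that $\tau>1$, and choose $j$ with $\tau=L_{j-1}/a_j$. Let $S$ consist of $j$ and those $i<j$ with $x_i>a_i$. List its elements as $i_1<\dots<i_t=j$. Put $d_0=d_t=1$, and $d_s=x_{i_s}$ for $0<s<t$. By the ordering of the inputs, $d_{s-1}$ and $d_s$ are both at most $x_{i_s}$.

Let $Z_s$ be a traceless unitary on $\cA_{i_s}$, such as the diagonal matrix of roots of unity. Define
\[ M=\sum_{u_0,\dots,u_t}\ \bigotimes_{s=1}^t\big(Z_s\ot e_{u_{s-1}}e_{u_s}^*\big),\qquad 1\le u_s\le d_s. \]
The terms are orthogonal, so $\fnorm M^2=\prod_{i\in S}a_i\prod_{i\in S\setminus\{j\}}x_i$.

Fix any local operations for the parties in $S$. Each $\Psi_{i_s}^*(Z_s)$ is a contraction, because $\Psi_{i_s}^*$ is unital and completely positive. View it as a block matrix with entries in $\lin{\cE_{i_s}}$. Let $C_s$ be its upper left $d_{s-1}\times d_s$ corner, with each entry tensored with the identity on the other auxiliary spaces. Then $C_s$ is a contraction. The definition of the hat map gives $\widehat M=C_1C_2\cdots C_t$, so $\norm{\widehat M}\le1$.

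One of $(M+M^*)/2$ and $(M-M^*)/2\mathrm i$, call it $H$, satisfies $\fnorm H^2\ge\fnorm M^2/2$. It lies in $\bigotimes_{i\in S}\bT_i$, and $\norm{\widehat H}\le1$ for all local operations. Put $W_S=I/\prod_{i\in S}x_i+H$. Then $\widehat W_S=I+\widehat H$ is positive semidefinite, so $W_S$ is a LOSE witness for the parties in $S$. Its trace is $\prod_{i\in S}a_i$, and therefore
\begin{equation}\label{eq:chain}
\frac{\fnorm{W_S}^2}{(\Tr W_S)^2}\ge\frac1{2a_j}\prod_{i\in S\setminus\{j\}}\frac{x_i}{a_i}=\frac\tau2.
\end{equation}
If $\tau=1$, take instead $j=0$, $S=\emptyset$ and $W_S=1$. In both cases the ratio in (\ref{eq:chain}) is at least $\tau/2$, and $\tau\le L_j$.

It remains to include the other parties. For $i\notin S$, take a maximally entangled pure state of Schmidt rank $b=\min\{a_i,x_i\}$ on $\cA_i\ot\cX_i$, and let $F_i$ be its projection onto $\bQ_i$. The component removed has the form $I\ot C$ with $\Tr C=0$, and its squared norm is $(1/b-1/x_i)/a_i$. Every hat map annihilates this component. So $\widehat F_i$ is positive semidefinite, $\Tr F_i=1$, and
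\[ \fnorm{F_i}^2=1-\delta_i,\qquad \delta_i=(1-1/\lambda_i)/a_i^2. \]
Thus $W=W_S\ot\bigotimes_{i\notin S}F_i$ is a LOSE witness.

If $i<j$ and $i\notin S$ then $\delta_i=0$. For $i>j$, the bound $a_i^2\ge2a_i\ge2L_{i-1}/\tau$ gives
\[ \sum_{i>j}\delta_i\le\frac\tau2\sum_{i>j}\Big(\frac1{L_{i-1}}-\frac1{L_i}\Big)\le\frac{\tau}{2L_j}\le\frac12. \]
Hence $\prod_{i\notin S}(1-\delta_i)\ge1/2$ and $\fnorm W^2\ge\frac\tau4(\Tr W)^2$. Proposition \ref{prop:dual} completes the proof.
\end{proof}

\begin{remark}
Let $m\ge2$, and let every party have $a_i=2$ and the same even input dimension $x\ge4$. Then $S$ contains every party. Theorem \ref{thm:explicit} and (\ref{eq:chain}) give
\[ \Big(\frac x2+1+\frac1x\Big)^{-(m-1)/2}\le\rR\le\rE\le2\Big(\frac x2\Big)^{-(m-1)/2}. \]
The ratio of these bounds tends to $2$ as $x\to\infty$. Since $n=(3x^2+1)^m$, the exponent $(m-1)/4m$ in Theorem \ref{thm:explicit} cannot be improved for any $m$.
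\end{remark}

\section{Entanglement Gives an Exponentially Bigger Ball}\label{sec:gap}

We begin with an upper bound for shared randomness. It is Hildebrand's construction for qubit states \cite{Hil07}, applied to the output on one fixed input.

\begin{prop}\label{prop:quat}
For all dimensions, $\rR\le2(2/3)^{m/2}$.
\end{prop}

\begin{proof}
Each of the $3^m$ products of $m$ imaginary quaternion units is one of $1,\mathbf i,\mathbf j,\mathbf k$ up to sign. Choose the one that occurs most often, and let $c_{s_1\dots s_m}\in\{0,\pm1\}$ be its coefficient in the product indexed by $s_1,\dots,s_m\in\{1,2,3\}$. At least $3^m/4$ of these coefficients are nonzero. The quaternion norm is multiplicative, so for all $y^{(i)}\in\mathbb R^3$,
\[ \Big|\sum c_{s_1\dots s_m}y^{(1)}_{s_1}\cdots y^{(m)}_{s_m}\Big|\le\prod_i\norm{y^{(i)}}. \]

Let $\sigma_0,\dots,\sigma_3$ be the identity and the Pauli matrices on a two-dimensional subspace of each $\cA_i$, extended by zero. Put $G_s=\sigma_s\ot e_1e_1^*$. For $J\in\bQ^+$, the vector $(\inner{G_s}J)_{s=1}^3$ has length at most $\inner{G_0}J$.

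Let $H=\sum c_{s_1\dots s_m}G_{s_1}\ot\cdots\ot G_{s_m}$. The two inequalities show that the projection $W$ of $G_0^{\ot m}+H$ onto $\bQ_{1\dots m}$ is a LOSR witness. Its trace is $2^m$. As $H$ lies in $\bQ_{1\dots m}$ and is orthogonal to $G_0^{\ot m}$, we have $\fnorm W^2\ge\fnorm H^2\ge6^m/4$.
\end{proof}

\subsection{Qubit Inputs and Outputs}

\begin{theorem}\label{thm:qubit}
If $a_i=x_i=2$ for all $i$, then
\[ (2/3)^{(m-1)/2}\le\rR\le2(2/3)^{m/2}\qquad\text{and}\qquad\rE\ge1.47^{-m/2}. \]
In particular, $\rE/\rR\ge\frac12\cdot1.01^m$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:remove} and Propositions \ref{prop:dual} and \ref{prop:quat}, it suffices to show that $\sqrt{3/2}$ is R-admissible and that $\sqrt{1.47}$ is E-admissible. Let $F_0,\dots,F_N$ satisfy (R), with $\Tr F_0=1$.

Write $\bQ=\bU\oplus\bT'$. Here $\bU$ is spanned by $I$ and the nine operators $\sigma_s\ot\sigma_t$ with $s,t\ge1$, and $\bT'$ is spanned by the three operators $\sigma_s\ot I$. We work in the magic basis \cite{HW97},
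\[ b_0=(e_1\ot e_1+e_2\ot e_2)/\sqrt2,\qquad b_s=\mathrm i(\sigma_s\ot I)b_0\quad(s=1,2,3). \]
Every real unit vector $y$ in this basis is maximally entangled, so $yy^{\mathsf T}\in\bU$. By counting dimensions, $\bU$ is the space of real symmetric matrices.

Conditions (R) and (E) are unchanged when the family is conjugated by a product unitary. A signed singular value decomposition of the coefficients of $\sigma_s\ot\sigma_t$ therefore lets us assume that the $\bU$-component of $F_0$ is $\operatorname{diag}(p_0,\dots,p_3)$. The $p_\mu$ are nonnegative and sum to $1$. Put $w=\sum_{\mu<\nu}p_\mu p_\nu$, so that $\sum p_\mu^2=1-2w$ and $w\le3/8$.

Let $f_{\mu\nu}\in\mathbb R^N$ list the $(\mu,\nu)$ entries of the $\bU$-components of $F_1,\dots,F_N$. Let $g_s\in\mathbb R^N$ list the numbers $\inner{F_k}{\sigma_s\ot I}$. Then
\[ \sum_{k\ge1}\fnorm{F_k}^2=\alpha+\beta,\qquad \alpha=\sum_{\mu,\nu}\norm{f_{\mu\nu}}^2,\qquad\beta=\frac14\sum_s\norm{g_s}^2. \]

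\emph{Bounding $\alpha$.}
Condition (R) with $J=yy^{\mathsf T}$ says that, for all real $y$,
\[ \Big\lVert\sum_{\mu,\nu} y_\mu y_\nu f_{\mu\nu}\Big\rVert\le\sum_\mu p_\mu y_\mu^2. \]
Basis vectors give $\norm{f_{\mu\mu}}\le p_\mu$. Comparing $sb_\mu+tb_\nu$ with $sb_\mu-tb_\nu$ for $s,t>0$ gives $2st\norm{f_{\mu\nu}}\le p_\mu s^2+p_\nu t^2$, and hence $\norm{f_{\mu\nu}}^2\le p_\mu p_\nu$. Squaring and averaging over $y\in\{\pm1\}^4$ gives $\sum_{\mu\ne\nu}\norm{f_{\mu\nu}}^2\le1/2$. Together these show that
\begin{equation}\label{eq:alpha}
\alpha\le1-2w+\min\{2w,\tfrac12\}=\min\{1,\tfrac32-2w\}.
\end{equation}

\emph{Bounding $\beta$.}
Let $\{s,t,u\}=\{1,2,3\}$. Up to phases, $\sigma_s\ot I$ exchanges $b_0$ with $b_s$ and $b_t$ with $b_u$. So the two operators $J_\pm=\operatorname{diag}(q_0,\dots,q_3)\pm\sigma_s\ot I$ lie in $\bQ^+$ whenever the $q_\mu$ are positive and $q_0q_s=q_tq_u=1$.

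Applying (R) to both and using the triangle inequality gives $\norm{g_s}\le\sum p_\mu q_\mu$. Taking the infimum over $q$ gives $\norm{g_s}\le2\sqrt{p_0p_s}+2\sqrt{p_tp_u}$. Newton's inequalities for the elementary symmetric means of $p_0,\dots,p_3$ imply $p_0p_1p_2p_3\le16(w/6)^3$. Hence
\begin{equation}\label{eq:beta}
\beta\le w+6\sqrt{p_0p_1p_2p_3}\le w\big(1+\sqrt{8w/3}\big)\le2w.
\end{equation}
Adding (\ref{eq:alpha}) and (\ref{eq:beta}) gives $\alpha+\beta\le3/2$, which is the first claim.

\emph{Using entanglement.}
Now assume (E). Let $\cE=\mathbb C^2$, and let $\Psi$ discard $\cX$ and output $\cE$. Then $\widehat F=\Tr_\cX F$, so (E) gives $\frac12\sum_s\norm{g_s}^2\le1$. That is, $\beta\le1/2$.

If $w\ge0.27$, then $\alpha+\beta\le0.96+0.5=1.46$. If $w\le0.27$, then (\ref{eq:beta}) gives $\beta\le1.85w$. In that case $\alpha+\beta\le\min\{1,\frac32-2w\}+1.85w$, which is largest at $w=1/4$, where it equals $1.4625$. In both cases $\alpha+\beta\le1.47$.
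\end{proof}

\subsection{Large Outputs}

The gap is wider when the outputs are much larger than the inputs. The base of the exponential for $\rE$ then approaches $1$.

\begin{theorem}\label{thm:large}
Suppose that $a_i=c\,x_i$ for all $i$, where $c\ge2$ is an integer. Then $\rE\ge(1-1/c)^{m/2}$. In particular, $\rE/\rR\ge\frac12(9/8)^{m/2}$ when $c\ge4$.
\end{theorem}

\begin{proof}
We show that $\sqrt{c/(c-1)}$ is E-admissible. Let $\dim\cE=c$, and let $\Psi$ be conjugation by a Haar-random unitary $U:\cX\ot\cE\to\cA$. The quadratic forms $\Ex\fnorm{\widehat F}^2$ and $\Ex(\Tr\widehat F)^2$ are invariant, so it suffices to evaluate them on one element of each summand in (\ref{eq:irreps}).

On the first summand, $\widehat I=xI_\cE$. On the others, take $F=B\ot C$ with $B$ traceless and $C$ either traceless or equal to $I$. For Hermitian $G$ we have $\inner G{\widehat F}=\inner{U^*BU}{C^{\mathsf T}\ot G}$. For Hermitian $H$ with traceless part $H_0$,
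\[ \Ex\inner{U^*BU}H^2=\fnorm B^2\fnorm{H_0}^2/(a^2-1). \]
Summing over an orthonormal basis of operators $G$ shows that $\Ex\fnorm{\widehat F}^2/\fnorm F^2$ equals $1$, $\frac{c^2-1}{a^2-1}$ and $\frac{c^2}{a^2-1}$ on $\mathbb RI$, $\bT'$ and $\bT''$ respectively. Taking $G=I$ shows that $\Ex(\Tr\widehat F)^2$ equals $\frac{c^2}{a^2}(\Tr F)^2$, $0$ and $\frac c{a^2-1}\fnorm F^2$ on these summands.

Now square (E) and take expectations, using $\Tr F_0=1$ and $\fnorm{F_0}\le1$:
\[ \frac{c^2-1}{a^2-1}\sum_{k\ge1}\fnorm{F_k}^2\le\frac{c^2}{a^2}+\frac c{a^2-1}\le\frac{c^2+c}{a^2-1}. \]
So $\sum_{k\ge1}\fnorm{F_k}^2\le c/(c-1)$. Lemma \ref{lem:remove} and Proposition \ref{prop:quat} complete the proof.
\end{proof}

\section{Open Problems}\label{sec:open}

\begin{description}
\item[Dependence on the number of parties.]
The two sides of (\ref{eq:main}) differ by a factor exponential in $m$. Theorem \ref{thm:qubit} identifies the base of the exponential in $\rR$ for qubit operations, but not in other dimensions. Is $\rR=\Theta((2/3)^{m/2})$ whenever $x_i\le a_i$ for all $i$?

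\item[Decay of the LOSE ball.]
When $x_i\le a_i$ for all $i$, the upper bound on $\rE$ proved here is a constant, while the lower bounds decay exponentially. Does $\rE$ tend to zero at all in this regime?

\item[Two parties.]
The two-party radii are determined here only up to absolute constants. Is $\rR=1$ when $x_i\le a_i$, as it is for states? Can $\rE$ exceed $\rR$ for two parties?
\end{description}

\end{document}
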